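\documentclass[aip,graphicx]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{The Coulomb--Monopole duality beyond the Reissner-Nordstr\"{o}m geometry:
the Rainich theorem through null points and zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the duality of the Coulomb and the Monopole field in the Reissner-Nordstr\"{o}m
spacetime is a case of a theorem that needs neither symmetry nor a tetrad diagonalizing the
stress-energy tensor. Let a smooth simply connected spacetime satisfy the algebraic Rainich
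conditions, and the differential one wherever it is defined. Assume that no null geodesic is tangent
to infinite order to the kernel of the trace-free Ricci tensor. Then the geometry carries a global
smooth electromagnetic field, unique up to one constant duality rotation, even though this field may
become null or vanish. No matching or periodicity condition is needed. An analytic example shows that
the assumption on null geodesics cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to find out when an electromagnetic field and its dual are both contained in the
geometry of a spacetime, and we begin by reviewing what is known. Garat \cite{G} argued that the
Coulomb and the Monopole field are two parts of the Reissner-Nordstr\"{o}m geometry. The argument
rests on the tetrad of reference \cite{A}, which diagonalizes the stress-energy tensor. One field
builds the timelike plane, or blade, of this tetrad, the other builds the spacelike blade, and the
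two blades are unique. Behind the argument stands the theorem of Rainich \cite{R} and of Misner and
Wheeler \cite{MW}. Where the Ricci tensor is non-null, certain local conditions on the metric are
equivalent to the existence of an electromagnetic source, which is locally unique up to a constant
duality rotation.

Where the field is null or zero the blades are not defined, and the differential Rainich condition
has a vanishing denominator. Such points are not rare. They are the zeros of a single complex
invariant, so a transverse one survives perturbations. They raise three questions. The field
reconstructed on the non-null set might be multivalued around them, a possibility that Misner and
Wheeler exclude by a supplementary periodicity condition. It might fail to extend smoothly through
them. Finally, different components of the non-null set might carry independent duality angles.

Geroch \cite{Ge} gave a prescription for deciding whether a geometry has a possibly null source. As
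Torre \cite{T} points out, it does not take the form of local conditions on the metric. Torre himself,
building on Ludwig \cite{L}, found such conditions for fields that are null on a whole open set, and
Krongos and Torre \cite{KT} added a cosmological constant. These local characterizations assume that
the field has the same algebraic type everywhere.

We will prove that none of the three difficulties occurs unless the Ricci tensor degenerates to
infinite order along a light ray. Otherwise the classical Rainich conditions, imposed only where they
make sense, are necessary and sufficient. Nothing is assumed about the dimension or the regularity of
the null set or of the zero set. To our knowledge this result is new. In section \ref{main} we review
the formalism, state the theorem, and prove it first at null points and then at zeros. We then return
to the Reissner-Nordstr\"{o}m geometry and construct a metric for which both the hypothesis and the
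conclusion fail.

Spacetimes $(M,g)$ are four dimensional, connected, oriented and $C^{\infty}$, with signature $-+++$.
The field $f_{\mu\nu}$ is geometrized as in reference \cite{MW}. A function is called \emph{flat} at a
point if its Taylor series there is zero.

\section{The Rainich geometry and its dual fields}
\label{main}

Fix a constant $\Lambda$ and put $S_{\mu\nu}=R_{\mu\nu}-\Lambda g_{\mu\nu}$. To a real two-form $f$ we
associate $\cF=f+i\ast\! f$. It satisfies $\ast\cF=-i\cF$, and we call such forms self-dual. A
\emph{source} of $g$ on an open set is a smooth self-dual form that solves the Einstein-Maxwell
equations there,
\begin{equation}
d\cF=0\ ,\qquad S_{\mu\nu}=T_{\mu\nu}(\cF):=\cF_{\mu\lambda}\,\bar{\cF}_{\nu}{}^{\lambda}
=f_{\mu\lambda}f_{\nu}{}^{\lambda}+\ast f_{\mu\lambda}\ast\! f_{\nu}{}^{\lambda}\ .\label{EM}
\end{equation}
A duality rotation multiplies $\cF$ by a complex number of modulus one. With
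$\sigma^{2}=\frac14 S_{\mu\nu}S^{\mu\nu}$, the Rainich conditions are
\begin{eqnarray}
&&S^{\mu}{}_{\mu}=0\ ,\qquad S_{\mu\lambda}S^{\lambda}{}_{\nu}=\sigma^{2}g_{\mu\nu}\ ,\qquad
S_{\mu\nu}t^{\mu}t^{\nu}\geq0\ \ \mbox{for timelike } t\ ,\label{R1}\\
&&d\alpha=0\ \ \mbox{where } \sigma\neq0\ ,\qquad
\alpha_{\mu}=\epsilon_{\mu\nu\lambda\rho}\,S^{\nu}{}_{\tau}\nabla^{\lambda}S^{\tau\rho}/(4\sigma^{2})\ .
\label{R2}
\end{eqnarray}
The set $\sigma\neq0$ is the \emph{non-null set}. We use the classical results in the following form
\cite{R,MW,KT}. Condition (\ref{R1}) holds at a point if and only if $S=T(\cF)$ there for some
self-dual $\cF$, which is then unique up to a phase. Given (\ref{R1}), condition (\ref{R2}) holds if
and only if every non-null point has a neighborhood with a source. In that case $\alpha$ is, up to
sign, the gradient of the complexion.

For a vector $k$ and $n\geq0$ define the covector
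\begin{equation}
P_{n}(k)_{\mu}=k^{\nu}k^{\lambda_{1}}\cdots k^{\lambda_{n}}\,
\nabla_{\lambda_{1}}\cdots\nabla_{\lambda_{n}}S_{\mu\nu}\ .
\end{equation}
We call a point $p$ \emph{exceptional} if there is a null vector $k\neq0$ at $p$ with $P_{n}(k)=0$ for
all $n$. Equivalently, $S_{\mu\nu}k^{\nu}$ vanishes to infinite order at $p$ along a null geodesic
with tangent $k$. The exceptional set is closed, because the sphere of null directions is compact.
Under (\ref{R1}) we have $\sigma^{2}k=S(Sk)$. So non-null points are never exceptional, and neither is
a point at which $\sigma^{2}$ vanishes to finite order along every null geodesic.

\begin{theorem}\label{thm}
Suppose that $(M,g)$ has no exceptional points.
\begin{enumerate}
\item Conditions (\ref{R1}) and (\ref{R2}) hold if and only if every point of $M$ has a neighborhood
with a source.
\item Two sources on a connected open set differ by a constant duality rotation.
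\item If (\ref{R1}) and (\ref{R2}) hold and $H_{1}(M;\mathbb{Z})=0$, for instance if $M$ is simply
connected, there is a source on all of $M$.
\end{enumerate}
\end{theorem}

In an arbitrary spacetime the theorem applies to each component of the complement of the exceptional
set. Necessity in the first statement is classical, so we assume (\ref{R1}) and (\ref{R2}) until the
proof is complete. The Bianchi identity then gives $\nabla^{\mu}S_{\mu\nu}=0$.

\medskip\noindent\textbf{The Poynting vector and the logarithmic derivative.}
Choose locally a unit timelike field $t$, and let $\rho=S_{\mu\nu}t^{\mu}t^{\nu}$ and
$K^{\mu}=-S^{\mu\nu}t_{\nu}$. At any one point a duality rotation brings the electric and magnetic
vectors to the form $E\,e_{1}$ and $B\,e_{2}$, with $E\geq B\geq0$ and $(t,e_{1},e_{2},e_{3})$
orthonormal. Then $\rho=E^{2}+B^{2}$, $\sigma=E^{2}-B^{2}$, $K=\rho\,t+2EB\,e_{3}$ and
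\[
S=\rho\,(tt+e_{3}e_{3})+2EB\,(te_{3}+e_{3}t)+\sigma\,(e_{2}e_{2}-e_{1}e_{1})\ .
\]
Hence $\rho S-KK=\sigma^{2}e_{3}e_{3}+\rho\sigma(e_{2}e_{2}-e_{1}e_{1})$, and locally
\begin{equation}
|S|\leq C\rho\ ,\qquad |\rho S-KK|\leq C\rho\,\sigma\ ,\qquad K\cdot K=-\sigma^{2}\ ,\qquad
SK=-\sigma^{2}t\ .\label{K}
\end{equation}
We also have $|\cF^{2}|=4\sigma$, where $\cF^{2}=\cF_{\mu\nu}\cF^{\mu\nu}$.

Next write $\cF=\sum_{j}\psi_{j}\,\omega_{j}$ in a smooth frame $\omega_{1},\omega_{2},\omega_{3}$ of
self-dual forms. The products $h_{jl}=\psi_{j}\bar\psi_{l}$ are linear functions of $T(\cF)$, namely
its spinor components. They are therefore smooth functions determined by the metric, whether or not a
source exists. Where $h_{11}\neq0$ put $\cG=\sum_{j}(h_{j1}/h_{11})\,\omega_{j}$, so that
$S=h_{11}T(\cG)$. The sources there are the forms $\chi\,\cG$ with $|\chi|^{2}=h_{11}$ for which
$\eta=d\chi/\chi$ satisfies
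\begin{equation}
\eta\wedge\cG=-d\cG\ ,\qquad\mbox{or equivalently}\qquad
\cG^{\mu\nu}\eta_{\nu}=-\nabla_{\nu}\cG^{\mu\nu}\ .\label{eta}
\end{equation}
Since $\cG_{\lambda\mu}\cG^{\nu\mu}=\frac14\cG^{2}\delta_{\lambda}^{\nu}$, on the non-null set this
equation has the unique solution $\eta_{\lambda}=4\,\cG_{\lambda\mu}\nabla_{\nu}\cG^{\mu\nu}/\cG^{2}$.
We take this formula as the definition of $\eta$. Local sources exist on the non-null set, and
$|\cG^{2}|=4\sigma/h_{11}$. Therefore
\begin{equation}
d\eta=0\ ,\qquad 2\,\mathrm{Re}\,\eta=d\log h_{11}\ ,\qquad
\Delta\,\eta\ \mbox{ extends smoothly, where } \Delta=\sigma^{2}h_{11}^{3}\ .\label{eta2}
\end{equation}

Finally, for a covector $\kappa$, self-duality makes $\kappa\wedge\cG=0$ equivalent to
$\iota_{\kappa}\cG=0$. When $\cG\neq0$, either equation forces $\kappa$ to be null, because
\begin{equation}
(\kappa\cdot\kappa)\,\cG=\iota_{\kappa}(\kappa\wedge\cG)+\kappa\wedge\iota_{\kappa}\cG\ .\label{null}
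\end{equation}

The following lemma is the way we will detect exceptional points.

\begin{lemma}\label{ideal}
Let $I$ be an ideal in the ring of smooth germs at $p$, or in this ring with one function inverted.
Let $V$ be a vector field with components in the ring such that $V(I)\subset I$. If $SV\equiv0$ and
$\nabla_{V}V\equiv\lambda V$ modulo $I$, for some $\lambda$ in the ring, then $P_{n}(V)\equiv0$ modulo
$I$ for all $n$.
\end{lemma}

\pf Use induction on $n$ and $\nabla_{V}[P_{n}(V)]\equiv P_{n+1}(V)+(n+1)\lambda P_{n}(V)$. \epf

\begin{lemma}\label{nonflat}
If $p$ is not exceptional, neither $S$ nor $\sigma^{2}$ is flat at $p$.
\end{lemma}

\pf The claim for $S$ is immediate, and then $\rho$ is not flat by (\ref{K}). Suppose that
$\sigma^{2}$ is flat. Invert $\rho$, and let $I$ consist of the flat germs divided by powers of $\rho$.
This ideal is stable under differentiation. For $V=K/\rho$, equation (\ref{K}) gives
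$S\equiv\rho\,VV$, $V\cdot V\equiv0$ and $SV\equiv0$. The Bianchi identity gives
$\rho\nabla_{V}V+\mathrm{div}(\rho V)\,V\equiv0$. By Lemma \ref{ideal}, $P_{n}(V)\equiv0$ for all $n$.

Approach $p$ along a coordinate ray on which the lowest Taylor term of $\rho$ is not zero. Along it
every element of $I$ tends to zero. The vectors $V=t+(2EB/\rho)\,e_{3}$ have a limit point $k\neq0$.
This $k$ is null and satisfies $P_{n}(k)=0$ for all $n$, so $p$ is exceptional. \epf

In particular, under the hypothesis of Theorem \ref{thm} the non-null set is dense, and we can prove
the second statement. Let $\cF$ and $\cF'$ be two sources. On the non-null set $\cF'=c\,\cF$ with
$|c|=1$, and $c$ is locally constant because $\eta$ is unique. At an arbitrary point $\cF$ is not
flat, so some partial derivative $\partial^{J}\psi_{j}$ is not zero. Nearby,
$\partial^{J}\psi'_{j}/\partial^{J}\psi_{j}$ is smooth and equals $c$ on a dense open set. Its
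differential thus vanishes identically, and $c$ is constant.

It follows that, on an open set where local sources exist, a source can be continued uniquely along
every path. Continuation around a loop multiplies it by a phase that depends only on the homology
class of the loop. We call this phase the \emph{holonomy}. The third statement of the theorem is
therefore a consequence of the first, and it remains to prove local existence.

\medskip\noindent\textbf{Null points.}
At a null point, equation (\ref{eta}) controls the phase of the field in only three directions. We
recover the fourth from Lie brackets, as in the usual bracket condition for systems of vector fields.

\begin{lemma}\label{nullpoint}
If $p$ is not exceptional and $S(p)\neq0$, there is a source near $p$.
\end{lemma}

\pf We may assume $h_{11}(p)\neq0$, so that $\cG$ is smooth near $p$. The form $a=\mathrm{Im}\,\eta$
is defined and closed on the non-null set, which is dense near $p$. Let $\mathfrak{L}$ be the module
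of germs of real vector fields $Y$ for which $a(Y)$ extends smoothly. It is closed under brackets,
since $a([X,Y])=X\,a(Y)-Y\,a(X)$. By (\ref{eta}) and (\ref{eta2}) it contains the real and imaginary
parts of the fields $\cG^{\mu\nu}\partial_{\nu}$. It also contains $K$, which is a combination of
these. If $\mathfrak{L}$ spans $T_{p}M$, then $\eta$ extends to a smooth closed form. The function
$\chi=\exp\int\eta$, normalized by $|\chi(p)|^{2}=h_{11}(p)$, then gives a source $\chi\,\cG$.

Suppose instead that a real covector $\kappa\neq0$ at $p$ annihilates $\mathfrak{L}$. Since
$K(p)\neq0$, we can extend it to a one-form with $\mathcal{L}_{K}\kappa=0$. Let $I$ be the ideal of
germs whose restriction to the integral curve of $K$ through $p$ is flat at $p$. For
$Y\in\mathfrak{L}$ we have $K^{n}(\kappa(Y))=\kappa(\mathrm{ad}_{K}^{n}Y)$, which vanishes at $p$.
Hence $\kappa(Y)\in I$, and $\iota_{\kappa}\cG\equiv0$ modulo $I$.

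By (\ref{null}), $\kappa\cdot\kappa\equiv0$. Also $S\kappa\equiv0$, so $\sigma^{2}\equiv0$ by
(\ref{R1}). Equation (\ref{K}) now gives $K\cdot K\equiv0$, $SK\equiv0$ and $\rho S\equiv KK$, whence
$K\cdot\kappa\equiv0$. Choose the function $c$ so that $\kappa-cK$ is orthogonal to $t$. The squared
norm of this spatial vector lies in $I$. Therefore $\kappa\equiv cK$, with $c(p)\neq0$. The equation
$\mathcal{L}_{K}\kappa=0$ yields
\[
\nabla_{K}(cK_{\mu})\equiv\nabla_{K}\kappa_{\mu}=-\kappa_{\nu}\nabla_{\mu}K^{\nu}
\equiv\tfrac12\,c\,\nabla_{\mu}\sigma^{2}\ .
\]
But $16\sigma^{2}=h_{11}^{2}\,\cG^{2}\,\overline{\cG^{2}}$. So $\cG^{2}\equiv0$, and
$\nabla\sigma^{2}\equiv0$ by the product rule. Lemma \ref{ideal} applies to $K$ and shows that $p$ is
exceptional. \epf

\medskip\noindent\textbf{Zeros.}
We first exclude hypersurfaces of zeros, even at the level of Taylor series.

\begin{lemma}\label{hyper}
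Let $u$ be a coordinate that vanishes at $p$. If $\sigma^{2}$ is not flat at $p$ and the Taylor series
of $S$ at $p$ is divisible by $u$, then $p$ is exceptional.
\end{lemma}

\pf We work with quotients of formal power series at $p$, and by the order of a quotient we mean the
exponent of the prime factor $u$. Label the frame so that $h_{11}$ has the least order among the
$h_{jj}$. This order is finite and positive. Equations (\ref{eta}) and (\ref{eta2}) hold for the
formal quotients, as one sees by clearing denominators.

Since $h_{j1}\bar h_{j1}=h_{jj}h_{11}$, the forms $\cG$ and $d\cG$ have nonnegative order, and $\cG$ is
not zero modulo $u$. The real part of $\eta$ has order $-1$. So $\eta=u^{-s}\eta'$ with $s\geq1$ and
$\eta'$ of order zero. The equation $d\eta=0$ reads $s\,du\wedge\eta'=u\,d\eta'$. Thus, modulo $u$, the
form $\eta'$ is a nonzero multiple of $du$. From $\eta'\wedge\cG=-u^{s}d\cG$ we get $du\wedge\cG=0$
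modulo $u$. By (\ref{null}), the Taylor series of $g^{uu}$ is divisible by $u$.

Let $I$ be the ideal of germs whose Taylor series is divisible by $u$, and let $V=\nabla u$. Then
$V(u)=g^{uu}\in I$, so $V(I)\subset I$ and $V(p)$ is null. Moreover $S\equiv0$, and
$\nabla_{V}V=\frac12\nabla g^{uu}$ is a multiple of $V$ modulo $I$. Lemma \ref{ideal} applies. \epf

The main step is to show that the field cannot branch around a surface of zeros.

\begin{lemma}\label{holonomy}
Let $N$ be a two dimensional coordinate plane through the center of a coordinate ball $\mathcal{B}$
without exceptional points. If $S=0$ on $N$ and local sources exist on $\mathcal{B}\setminus N$, then
the holonomy $e^{i\beta}$ around $N$ equals $1$.
\end{lemma}

\pf The holonomy can be computed near any point of $N$. So we may assume that $N$ is spacelike,
timelike, or everywhere null.

\smallskip\noindent\textit{Step 1: $N$ spacelike.}
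Near $p\in N$ take a spacelike hypersurface $\tau=0$ that contains $N$ and is divided by it into two
halves. The sets $\{\pm\tau\geq0\}\setminus N$ are simply connected, so they carry sources
$\cF^{\pm}$. We normalize these so that $\cF^{-}=\cF^{+}$ on one half and
$\cF^{-}=e^{i\beta}\cF^{+}$ on the other. Solve the Maxwell equations from the smooth data of
$\cF^{\pm}$ on $\tau=\pm\delta$, with $\delta>0$ small. This extends $\cF^{+}$ and $\cF^{-}$ to smooth
Maxwell fields on a full neighborhood of $p$.

The Cauchy data of a Maxwell field determine all its derivatives on $\tau=0$. Approaching $p$ from the
two halves, we find that the Taylor series of $\cF^{-}$ at $p$ equals both that of $\cF^{+}$ and
$e^{i\beta}$ times it. These series are not zero, by Lemma \ref{nonflat}. Hence $e^{i\beta}=1$.

\smallskip\noindent\textit{Step 2: a scaling limit in the other two cases.}
Use coordinates $(y^{1},y^{2},x,u)$ with $N=\{x=u=0\}$. On $N$ we arrange $g^{xx}=1$ and $g^{xu}=0$,
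together with $g^{uu}=1$ in the timelike case and $g^{uu}=0$ in the null case.

In the null case $\nabla u$ is tangent to $N$, and on $N$ we have
$2\nabla_{\nabla u}\nabla u=\partial_{x}g^{uu}\,\nabla x+\partial_{u}g^{uu}\,\nabla u$. If
$\partial_{x}g^{uu}$ vanished identically on $N$, then $N$ would contain null geodesics, whose points
would be exceptional. So we restrict to an open part of $N$ where $\partial_{x}g^{uu}\neq0$.

Give $(x,u)$ the weights $(w_{x},w_{u})=(2,2)$ in the timelike case and $(4,6)$ in the null case, and
put
\[
\delta_{\varepsilon}(y,x,u)=(\varepsilon y,\ \varepsilon^{w_{x}}x,\ \varepsilon^{w_{u}}u)\ .
\]
Define the weight of a smooth function at $y\in N$ as the least weight of a monomial in its Taylor
series in $(x,u)$. It is an upper semicontinuous function of $y$ with values in
$\mathbb{N}\cup\{\infty\}$, so it is locally constant on a dense open set. Place the origin where this
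holds for $\sigma^{2}$, the $h_{jl}$ and the components of $\Delta\,\eta$, for every labeling of the
frame. If one of these functions $\phi$ has finite weight $w$, then
$\varepsilon^{-w}\phi\circ\delta_{\varepsilon}$ converges with all derivatives to a nonzero weighted
homogeneous polynomial $\phi_{0}(x,u)$. If it has infinite weight, it is flat. In the null case we
also rescale $u$, and change the sign of $x$ if necessary, so that $\partial_{x}g^{uu}=1$ at the
origin.

A source is closed and coclosed, so its components solve a system with smooth coefficients,
\begin{equation}
g^{\mu\nu}\partial_{\mu}\partial_{\nu}\psi_{j}
+\textstyle\sum_{l}\left(b^{\mu}_{jl}\,\partial_{\mu}\psi_{l}+c_{jl}\,\psi_{l}\right)=0\ .\label{wave}
\end{equation}
Pull this system back by $\delta_{\varepsilon}$ and multiply it by $\varepsilon^{2w_{x}}$. Its
coefficients then converge smoothly to those of the scalar operator
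\begin{equation}
L_{0}=\partial_{x}^{2}+\partial_{u}^{2}\quad\mbox{(timelike case)}\ ,\qquad
L_{0}=\partial_{x}^{2}+x\,\partial_{u}^{2}\quad\mbox{(null case)}\ .
\end{equation}
These are the Laplace and the Tricomi operators. We write $g_{0}$ for the quadratic form of $L_{0}$.

Label the frame so that $h_{11}$ has the least weight $2m$ among the $h_{jj}$, and let $H\geq0$ be its
limit polynomial. By Lemma \ref{nonflat} this weight and that of $\Delta$ are finite. The polynomial
$H$ is not constant, because $S=0$ on $N$. The zero set of the limit polynomial $\Delta_{0}$ of
$\Delta$ cuts the punctured $(x,u)$ plane into finitely many scale invariant sectors.

On these sectors $\varepsilon^{s}\delta_{\varepsilon}^{*}\eta\to\eta_{0}$ for some integer $s$, where
$\eta_{0}\neq0$ is a closed form of weight $-s$ whose coefficients are rational functions of $(x,u)$.
Since $\delta_{\varepsilon}^{*}\,\mathrm{Re}\,\eta\to\frac12 d\log H\neq0$, we have $s\geq0$, and
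$\eta_{0}$ is imaginary if $s>0$. The coefficients of $dy^{1}$ and $dy^{2}$ in $\eta_{0}$ are constant,
because $\eta_{0}$ is closed. They have weight $-s-1$, so they vanish.

Suppose $s>0$. Put $\chi=\psi_{1}$ and $r_{l}=h_{l1}/h_{11}$. Dividing the first equation of
(\ref{wave}) by $\chi$ gives
\[
g^{\mu\nu}(\eta_{\mu}\eta_{\nu}+\partial_{\mu}\eta_{\nu})
+\textstyle\sum_{l}\left[b^{\mu}_{1l}(r_{l}\eta_{\mu}+\partial_{\mu}r_{l})+c_{1l}r_{l}\right]=0\ .
\]
The functions $r_{l}\circ\delta_{\varepsilon}$ and their derivatives are locally bounded on the
sectors. So after rescaling, the leading term gives $g_{0}(\eta_{0},\eta_{0})=0$. For $x>0$ the form
$g_{0}$ is positive definite, and so the imaginary form $\eta_{0}$ vanishes there. Being rational, it
vanishes everywhere. This contradiction shows that $s=0$.

Now pass to the universal cover of the complement of $N$. The functions
$\varepsilon^{-m}\psi_{j}\circ\delta_{\varepsilon}$ are locally bounded there. For
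$\chi_{\varepsilon}=\varepsilon^{-m}\chi\circ\delta_{\varepsilon}$ we have
$|\chi_{\varepsilon}|^{2}\to H$ and $d\log\chi_{\varepsilon}\to\eta_{0}$, locally uniformly on the
sectors. Choose a subsequence that converges at one point of each sector. Then $\chi_{\varepsilon}$
converges almost everywhere and locally boundedly, hence as a distribution, to a function
$\chi_{0}(x,u)$ on the cover of the punctured plane. This function has holonomy $e^{i\beta}$, and
\begin{equation}
L_{0}\chi_{0}=0\ \mbox{ as a distribution}\ ,\qquad
|\chi_{0}|^{2}=H\ \mbox{ and }\ d\log\chi_{0}=\eta_{0}\ \mbox{ on the sectors}\ .\label{limit}
\end{equation}

Let $\cE=x\partial_{x}+u\partial_{u}$ in the timelike case and $\cE=2x\partial_{x}+3u\partial_{u}$ in
the null case. The degree of $H$ with respect to $\cE$ is even. Otherwise $H$ would change sign under
$(x,u)\mapsto(-x,-u)$ or $(x,u)\mapsto(x,-u)$, respectively. Write this degree as $2n$, with $n\geq1$.
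Since $\eta_{0}$ is closed, rational and scale invariant, $D=\eta_{0}(\cE)$ is a constant. Thus
\begin{equation}
\cE\chi_{0}=D\chi_{0}\ ,\qquad\mathrm{Re}\,D=n\ .
\end{equation}

\smallskip\noindent\textit{Step 3: $N$ timelike.}
The function $\chi_{0}$ is harmonic and homogeneous. In polar coordinates it is
$r^{D}(c_{+}e^{iD\vartheta}+c_{-}e^{-iD\vartheta})$, with $c_{\pm}$ not both zero. So $e^{i\beta}$
equals $e^{2\pi iD}$ or $e^{-2\pi iD}$. It has modulus one, so $D$ is real. Hence $D=n$ and
$e^{i\beta}=1$.

\smallskip\noindent\textit{Step 4: $N$ null.}
Let $\Gamma=9u^{2}+4x^{3}$. Direct differentiation gives
\begin{equation}
g_{0}(d\Gamma,d\phi)=6x\,\cE\phi\ ,\qquad g_{0}(d\Gamma,d\Gamma)=36x\,\Gamma\ ,\qquad
L_{0}\Gamma=42x\ .\label{Gamma}
\end{equation}
If $\phi$ is homogeneous of degree $D-6\lambda$, it follows that
\begin{equation}
L_{0}(\Gamma^{\lambda}\phi)=\Gamma^{\lambda}L_{0}\phi
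+6x\,\lambda\,(2D+1-6\lambda)\,\Gamma^{\lambda-1}\phi\ .\label{indicial}
\end{equation}
Near any point of $\mathbb{C}^{2}\setminus\{0\}$, the equation $L_{0}\phi=0$ for functions of degree
$D$ reduces to a linear ordinary differential equation on a curve transverse to $\cE$. Its
coefficients are holomorphic. The leading one is a nonvanishing multiple of the $g_{0}$-square of
$3u\,dx-2x\,du$, which is $\Gamma$. So the equation is regular off the cusp $\Gamma=0$. On the cusp it
has a regular singular point, with exponents $0$ and $\lambda_{1}=(2D+1)/6$ by (\ref{indicial}). The
number $\lambda_{1}$ is not an integer, since its real part is $(2n+1)/6$.

Every complex branch of $\exp\int\eta_{0}$ solves this equation, because on a sector (\ref{limit})
amounts to a rational identity for $\eta_{0}$. Such a branch therefore extends holomorphically near
every point off the cusp. Continuation around the cusp multiplies it by a constant, so there it is a
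multiple of just one of the two Frobenius solutions. The exponent $\lambda_{1}$ would make $H$ vanish
on the real cusp to order $(2n+1)/3$. This is impossible, because a nonnegative polynomial vanishes
along a curve to even integer order. So the exponent is $0$. This holds along the whole punctured
complex cusp, which is a single orbit of the complex scalings.

Thus $\eta_{0}$ is locally the logarithmic derivative of a holomorphic function throughout
$\mathbb{C}^{2}\setminus\{0\}$. This set is simply connected, so $\eta_{0}=d\log\Pi$ with $\Pi$
holomorphic on it. By Hartogs' theorem $\Pi$ is entire. Being homogeneous, it is a polynomial, and
$D=n$. It solves $L_{0}\Pi=0$ and has no zeros on the punctured cusp.

On each sector $\chi_{0}$ is a constant multiple of $\Pi$. The constants agree across every boundary
other than the cusp, because distributional solutions of a regular ordinary differential equation are
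analytic. They also agree across the cusp. Indeed, if $\Theta$ is the step function, (\ref{Gamma})
gives
\[
L_{0}\big(\Theta(\Gamma)\,\Pi\big)=(12n+42-36)\,x\,\Pi\,\delta(\Gamma)\neq0\ ,
\]
so a jump would violate (\ref{limit}). Hence $\chi_{0}$ is a polynomial, and $e^{i\beta}=1$. \epf

\medskip\noindent\textbf{End of the proof of Theorem \ref{thm}.}
Let $\Sigma$ be the closed set of points that have no neighborhood with a source. By Lemma
\ref{nullpoint}, $S=0$ on $\Sigma$. Suppose that $\Sigma$ is not empty. Choose a submanifold $N$, of
least possible dimension $d$, that contains a nonempty relatively open part $\Sigma'$ of $\Sigma$.

A smooth function on $N$ that vanishes on $\Sigma'$ has zero differential at every point of $\Sigma'$.
Otherwise its zero set would be a submanifold of smaller dimension with the same property. Applying
this to successive derivatives, we see that the function is flat on $\Sigma'$. In particular the
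restriction of $S$ to $N$ is flat on $\Sigma'$. So Lemma \ref{nonflat} excludes $d=4$, and together
with Lemma \ref{hyper} it excludes $d=3$.

Thus $d\leq2$. Take a coordinate ball $\mathcal{B}$, centered at a point of $\Sigma'$, in which $N$ is
a linear subspace and $\Sigma\cap\mathcal{B}\subset N$. We claim that there is a source $\cF$ on
$\mathcal{B}\setminus N$. If $d\leq1$, this set is simply connected. If $d=2$ and
$N\cap\mathcal{B}\subset\Sigma$, Lemma \ref{holonomy} applies. If $d=2$ and some point of
$N\cap\mathcal{B}$ is not in $\Sigma$, a small loop around $N$ near that point has trivial holonomy.
This proves the claim. By uniqueness, $\cF$ extends smoothly to $\mathcal{B}\setminus\Sigma$.

The form $\cF$ is locally bounded, because $T(\cF)=S$. Since $N$ has codimension at least two, there
are cutoff functions vanishing near $N$, and tending to $1$ off $N$, whose gradients tend to zero in
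$L^{1}$. Hence $d\cF=0$ as a distribution on $\mathcal{B}$, and $\cF$ solves (\ref{wave}) there.

We now use the propagation of singularities \cite{DH,De}: the wave front set of a distributional
solution of a system (\ref{wave}) consists of null covectors and is invariant under the null geodesic
flow. If $\cF$ were not smooth, $\Sigma$ would therefore contain a segment of a null geodesic. As
$S=0$ on $\Sigma$, the points of this segment would be exceptional. So $\cF$ is smooth on
$\mathcal{B}$, and by continuity it is a source. This contradicts the choice of $\mathcal{B}$. \epf

\medskip\noindent\textbf{Consequences.}
For a closed oriented surface $C$ let $q(C)=\frac{1}{4\pi}\oint_{C}\cF$. The real and imaginary parts
of $q(C)$ are the Monopole and the Coulomb charge enclosed by $C$.

\begin{corollary}\label{charges}
Under the hypotheses of the third statement of Theorem \ref{thm}, the electromagnetic fields that
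produce the metric are exactly $f\cos\theta+\ast f\sin\theta$, with $\theta$ constant. The metric
determines $q(C)\,\overline{q(C')}$ for any two closed surfaces. Moreover
$\oint\alpha\in\pi\mathbb{Z}$ for every closed curve in the non-null set.
\end{corollary}

\pf The first two claims follow from existence and uniqueness. For the last one,
$\alpha=\pm\frac12\,d\arg\cF^{2}$, and $\cF^{2}$ is single valued. \epf

The periodicity condition is thus automatic. An odd multiple of $\pi$ occurs when the extremal field
changes sign along the curve.

For analytic metrics, a point is exceptional if and only if $S_{\mu\nu}k^{\nu}=0$ along a whole
inextendible null geodesic through it. We obtain an analogue of Nomizu's extension theorem for Killing
fields \cite{N}.

\begin{corollary}
Let $(M,g)$ be analytic and simply connected, and suppose that $S_{\mu\nu}k^{\nu}$ does not vanish
identically along any inextendible null geodesic. Then every source on a nonempty connected open set
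extends to a unique source on $M$.
\end{corollary}

\pf The equations in (\ref{R1}) and (\ref{R2}), and the condition that $(h_{jl})$ have rank at most
one, extend to $M$ by analyticity. So at each point either $S$ or $-S$ has the form $T(\cF)$. By Lemma
\ref{nonflat} on the given open set, the analytic function $\sigma^{2}$ is nowhere flat.

Suppose that both signs occur. Analytic sets of dimension at most two do not disconnect $M$. So
somewhere the two signs meet across a regular hypersurface $u=0$ on which $S=0$. The proof of Lemma
\ref{hyper} uses only Taylor series at a point of this hypersurface, and these can be computed from
the side where (\ref{R1}) holds. It produces an exceptional point, against the hypothesis. Hence
(\ref{R1}) holds everywhere and Theorem \ref{thm} applies. \epf

In the Reissner-Nordstr\"{o}m geometry $\sigma=q^{2}/r^{4}$, so there are no exceptional points. With
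$f_{tr}=-q/r^{2}$ and $\ast f_{\vartheta\varphi}=q\sin\vartheta$, Corollary \ref{charges} reduces to
the conclusion of reference \cite{G}. The Coulomb and the Monopole field lie on one circle of sources,
and the geometry fixes only the modulus of the charge. The same conclusion now holds, for example, in
every simply connected analytic Einstein-Maxwell spacetime in which each inextendible light ray meets
at least one non-null point.

\medskip\noindent\textbf{An exceptional geometry without a source.}
It is known that uniqueness can fail at exceptional points. For a twist-free null field, such as a
plane wave, the phase contains an arbitrary function of one variable \cite{Ge,L,T}. We show that
existence can fail too, even when the metric is analytic and the non-null set is dense.

\begin{proposition}\label{example}
There is an analytic metric that satisfies (\ref{R1}) and (\ref{R2}) with $\Lambda=0$, has $S\neq0$
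everywhere, and is non-null off a null hypersurface, but has no source, not even a continuous one,
near any point of that hypersurface.
\end{proposition}

\pf In coordinates $(u,v,x,y)$ put $\zeta=x+iy$, $s=|\zeta|^{2}$, $\varpi=x\,dy-y\,dx$ and
\[
\Omega=(1+u^{2}s/4)^{-1}\ ,\qquad w=\Omega^{2}\,(1-u^{2}s/4)\ .
\]
Consider the Walker metric $g=2\,du\,(dv+A)+U\,du^{2}+\gamma$, where
\begin{eqnarray}
&&\gamma=\Omega^{2}(dx^{2}+dy^{2})\ ,\qquad A=\tfrac14\,us\,\Omega^{2}\,\varpi\ ,\nonumber\\
&&U=-u^{2}v^{2}+U_{1}v+U_{0}(u,x,y)\ ,\qquad U_{1}=us\,\Omega+(4/u)\log\Omega\ .
\end{eqnarray}
The function $U_{1}$ is analytic at $u=0$, and $U_{0}$ will be chosen below. For a suitable
orientation the analytic form
\begin{equation}
\cW=u\left[du\wedge(dv+A)-i\,\Omega^{2}dx\wedge dy\right]
-\tfrac12(1+i)\,w\,\bar\zeta\;du\wedge d\zeta
\end{equation}
is self-dual. Let $d'$ be the exterior derivative in $(x,y)$. We have
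\[
d'A=us\,\Omega^{3}\,dx\wedge dy\ ,\qquad
d'(w\bar\zeta\,d\zeta)=2i\,(\Omega^{2}-u^{2}s\,\Omega^{3})\,dx\wedge dy\ ,\qquad
\partial_{u}\Omega^{2}=-us\,\Omega^{3}\ .
\]
For $u\neq0$, the form $d(|u|^{i}\cW)$ is therefore $|u|^{i}\,du\wedge dx\wedge dy$ multiplied by
\[
-u^{2}s\,\Omega^{3}-i\left[(1+i)\Omega^{2}-u^{2}s\,\Omega^{3}\right]
-(1-i)\left(\Omega^{2}-u^{2}s\,\Omega^{3}\right)=0\ .
\]
So $|u|^{i}\cW$ solves the Maxwell equations, and its stress-energy tensor is the analytic tensor
$T=T(\cW)$.

To check the Einstein equations we use the frame $\ell=\partial_{v}$,
$n=\partial_{u}-\frac12U\partial_{v}$, $m_{j}=\partial_{j}-A_{j}\partial_{v}$. The Ricci tensor of a
Walker metric \cite{GP,GL} has the components
\begin{eqnarray}
&&R(\ell,\ell)=R(\ell,m_{j})=0\ ,\qquad R(\ell,n)=\tfrac12\partial_{v}^{2}U\ ,\qquad
R(m_{j},m_{l})=R_{jl}(\gamma)\ ,\label{Ric1}\\
&&2R(n,m_{j})=m_{j}(\partial_{v}U)+\mathsf{D}^{l}(d'A)_{jl}+\mathsf{D}^{l}\dot\gamma_{jl}
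-\partial_{j}(\gamma^{kl}\dot\gamma_{kl})\ ,\label{Ric2}
\end{eqnarray}
where $\mathsf{D}$ is the connection of $\gamma$ and the dot is $\partial_{u}$. The metric $\gamma$
has Gauss curvature $u^{2}$. So the components (\ref{Ric1}) are $0$, $0$, $-u^{2}$ and
$u^{2}\gamma_{jl}$, in agreement with those of $T$. Regarded as a one-form in $(x,y)$, the right side
of (\ref{Ric2}) is
\[
d'(U_{1}-2\partial_{u}\log\Omega)+2u^{2}A-2u\,\Omega^{2}\varpi=uw\,(d's-2\varpi)\ .
\]
This equals $2T(n,m_{j})\,dx^{j}=2u\,\mathrm{Re}\,[(1+i)\,w\bar\zeta\,d\zeta]$.

Hence $R_{\mu\nu}-T_{\mu\nu}=e\,\nabla_{\mu}u\,\nabla_{\nu}u$ for an analytic function $e$. The scalar
curvature vanishes, so the Bianchi identity and the Maxwell equations make this tensor divergence
free. This means $\partial_{v}e=0$. The function $U_{0}$ enters $e$ only through the term
$-\frac12\mathsf{D}^{j}\mathsf{D}_{j}U_{0}$. By the Cauchy-Kovalevskaya theorem we can choose an
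analytic $U_{0}$ that makes $e=0$ near a point with $u=0$ and $\zeta\neq0$.

Near that point $S=T(\cW)\neq0$ and $\sigma=u^{2}$, and (\ref{R1}) and (\ref{R2}) hold. On the
non-null side $u>0$, equation (\ref{eta}) forces any source, even a merely continuous one, to be a
constant multiple of $e^{i\log u}\,\cW$. This form has no limit as $u\to0$. \epf

\section{Conclusions}

Two points summarize this work. The first is that the coexistence of a field and its dual in one
geometry does not depend on the blades. The diagonalizing tetrad ceases to exist at null points and is
undetermined at zeros. In the absence of exceptional points the pair $(f,\ast f)$ nevertheless passes
smoothly through both. On a simply connected spacetime its existence follows from the classical
Rainich conditions alone, and the metric fixes all Coulomb and Monopole charges up to one common
rotation.

The second is that every local obstruction is tied to a light ray along which the trace-free Ricci
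tensor degenerates to infinite order. We do not claim that every exceptional point is an obstruction.
Open regions with a null field consist of exceptional points and may well have sources, and for them
the conditions of reference \cite{T} apply. Proposition \ref{example} shows, however, that the
hypothesis cannot be removed. An analytic geometry can continue across a null hypersurface which its
electromagnetic field cannot cross.

\end{document}
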